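# Packing balls into a ball with optimal worst-case density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every family of balls in $\mathbb R^3$ of total volume $V$ can be packed into a ball of volume $4V$. The constant 4 is best possible, so the critical density for packing balls into a ball is exactly $1/4$. The proof is constructive and needs no computer. We also observe that the formula $2^{1-d}$, now known for $d\le 3$, fails in every dimension $d\ge 6$.

## 1. Introduction

A family of balls can be *packed* into a container if the balls can be placed in it with disjoint interiors. Let $\delta_d$ be the largest number such that any balls in $\mathbb R^d$ whose radii satisfy $\sum r_i^d\le\delta_d$ can be packed into the unit ball. This is the *critical density* for packing balls into a ball. Two balls of radius greater than $1/2$ do not fit, so $\delta_d\le 2^{1-d}$.

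### Previous results

For cubes in a cube the critical density is $2^{1-d}$, by Moon and Moser [8] for $d=2$ and Meir and Moser [7] in general. For round objects, the following values are known in the plane.

- Fekete, Keldenich and Scheffer [4] proved $\delta_2=1/2$, using a long case analysis and interval arithmetic.
- Fekete, Morr and Scheffer [5] obtained $\pi/(3+2\sqrt2)$ for disks in a square.
- Fekete et al. [3] obtained $8/(5\pi)$ for squares in a disk.

The extension to three dimensions is raised in [5], where the authors explain, for a cubical container, why their method does not directly carry over. Approximation schemes for packing unequal balls exist (see, e.g., [1]), but they do not give a sharp volume condition.

To my knowledge, no critical density for unequal balls in a three-dimensional ball or cube has been determined. The survey [6] records no bound for $\delta_3$. Two lower bounds follow from standard tools.

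- The Meir–Moser theorem, applied to circumscribed and inscribed cubes, gives $\delta_3\ge 1/(12\sqrt3)\approx0.048$.
- Greedy insertion in decreasing order, with the usual radius-doubling argument, gives $\delta_3\ge\min_{0\le s\le1}\big(s^3+(1-s)^3/8\big)\approx 0.068$.

### The new result

**Theorem 1.** *Every finite or countable family of balls in $\mathbb R^3$ with $\sum r_i^3\le 1/4$ can be packed into the unit ball. Hence $\delta_3=1/4$.*

By affine invariance, the same holds for translative packings of homothetic copies of an ellipsoid into that ellipsoid. Section 6 shows that $\delta_d<2^{1-d}$ for $d\ge6$. Dimensions 4 and 5 are not settled here.

### Method

We start from the key idea of [4]: pack in decreasing order along the boundary of the container, and let each object's volume pay for the part of the boundary layer near its tangent cone. As in [4], the case of two nearly half-size objects is treated separately.

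In space the boundary layer has no cyclic order. Instead, we roll each tangent cone until it touches two earlier ones. For equal balls, each new ball then blocks at most $4/9$ of the boundary area that it would block in isolation.

We stop when a ball, of radius $s$, cannot be added. The interior is then filled by always using a lowest available center, which uses up at most $4r^3$ of the set of available centers per ball of radius $r$. This replaces the nested rings of [4].

The two estimates fit together. For small equal balls, the boundary layer holds a volume fraction of at least about $9s/4$. That is one quarter of a shell of thickness $3s$, and this shell is what the interior step gives up.

Two-contact and lowest-point placement rules are familiar from packing heuristics, and the half-ball estimate in Lemma 2 is a standard sweeping argument.

## 2. Preliminaries

By compactness it suffices to prove Theorem 1 for finite families. Fix
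$$r_1\ge r_2\ge\dots\ge r_n>0,\qquad \sum r_i^3\le \tfrac14 .$$
Then $r_1<2/3$. Any two of the radii sum to at most 1, by convexity of $r^3$. So the cases $n\le 2$ are trivial, and we assume $n\ge3$.

We normalize volume so that the closed ball $B(x,r)$ has volume $r^3$. On the unit sphere $S^2$, let $\operatorname{dist}$ be angular distance and let $\sigma$ be area, normalized to total mass 1. The open cap $D(p,\theta)$ with center $p$ and angular radius $\theta\le\pi$ has area $\sin^2(\theta/2)$. Put
$$\tau(r)=\frac r{1-r},\qquad t_i=\tau(r_i).$$

A ball of radius $r$ is *on the wall at* $p\in S^2$ if its center is $(1-r)p$. If $\operatorname{dist}(p,p')=\theta$, then
$$|(1-r)p-(1-r')p'|^2=(r-r')^2+4(1-r)(1-r')\sin^2(\theta/2).$$
This gives a well-known criterion (see, e.g., [2]): two balls on the wall have disjoint interiors if and only if
$$\sin^2(\theta/2)\ge\tau(r)\tau(r').\tag{1}$$

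### Filling the interior

**Lemma 2.** *Suppose balls $1,\dots,k$ are packed with centers $x_1,\dots,x_k$, where $k<n$. Let $s=r_{k+1}$ and $0<R\le1-s$, and let $v_i$ be the volume of $B(x_i,r_i+s)\cap B(0,R)$. If*
$$\sum_{i\le k}(4r_i^3-v_i)\ge 1-R^3,$$
*then the packing extends to all $n$ balls.*

*Proof.* Let $F$ be $B(0,R)$ with the interiors of the balls $B(x_i,r_i+s)$ removed. It is compact, and
$$\operatorname{vol}F\ge R^3-\sum_{i\le k} v_i\ge1-4\sum_{i\le k}r_i^3\ge4\sum_{j>k}r_j^3 .$$
For $j=k+1,\dots,n$, let $x_j$ be a point of the current set $F$ with least third coordinate. Then delete from $F$ the open ball of radius $2r_j$ about $x_j$.

Only the upper half of this ball meets $F$, so the volume drops by at most $4r_j^3$. Hence $F$ is nonempty whenever a point is needed. Since the radii are nonincreasing, the chosen centers give a packing. ∎

We will need $v_i$ for balls on the wall. Consider two balls with radii $A,A'$ and center distance $\ell>0$, where $|A-A'|\le \ell\le A+A'$. Put $h=A+A'-\ell$. The standard lens formula gives their intersection the normalized volume
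$$\frac{h^2\,\big(12AA'-4(A+A')h+h^2\big)}{16\,\ell}.$$
For a ball of radius $r=r_i$ on the wall, take $A=r+s$, $A'=R$ and $\ell=1-r$. We obtain
$$v_i=r^3+3r^2s-\frac{3r^2s^2}{1-r}\qquad\text{if }R=1-s,\tag{2}$$
$$v_i=(r-s)^2\Big(r+5s-\frac{12s^2}{1-r}\Big)\qquad\text{if }R=1-3s\text{ and }s\le\tfrac16.\tag{3}$$
The conditions on $\ell$ hold because $s\le r$, together with $r+s\le1$ in (2) and $r+2s\le 1$ in (3).

### Averaging the two largest balls

Let $\bar t=(t_1+t_2)/2$, and define $\bar r$ by $\tau(\bar r)=\bar t$. Then $r_2\le\bar r\le r_1$.

**Lemma 3.** *We have $\bar t\le1$ and $2\bar r^3\le r_1^3+r_2^3$.*

*Proof.* Let $f(x)=(x/(1+x))^3$, so that $f(\tau(r))=r^3$ and $f'(x)=3/(x+2+1/x)^2$. If $x\ge y>0$ and $xy\le1$, then $x+1/x\le y+1/y$, so $f'(x)\ge f'(y)$. Consequently
$$f(u+h)+f(u-h)\ge2f(u)\qquad(0\le h<u\le1).$$
If $\bar t>1$, this gives
$$r_1^3+r_2^3>f(t_1/\bar t)+f(t_2/\bar t)\ge2f(1)=\tfrac14,$$
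a contradiction. So $\bar t\le1$, and taking $u=\bar t$ proves the second claim. ∎

## 3. The case $\bar t\ge 7/8$

Here $7/15\le\bar r\le1/2$. Put $e=\frac14-2\bar r^3$. By Lemma 3,
$$\sum_{i\ge3}r_i^3\le e\le \frac14-\frac{686}{3375}<\frac3{64}.$$
The identity
$$\tau(r)=\frac13+\frac{16}3r^3+\frac{(2r-1)^3(2r+1)}{3(1-r)},$$
applied at $r=\bar r$, gives $t_1+t_2\le2-\frac{16}3e$.

Place balls 1 and 2 on the wall at antipodal points. Place the following balls on the wall in order, anywhere they fit. If all are placed, we are done. Otherwise let ball $k+1$ be the first that does not fit, and put $s=r_{k+1}$ and $t=\tau(s)$.

By (1), ball $i$ forbids a cap of area $t_it$, and these caps cover $S^2$. The function $r^2(1-r)$ increases on $[0,2/3]$, so
$$t_it=\frac{r_i^3\,t}{r_i^2(1-r_i)}\le\frac{r_i^3}{s(1-s)^2}.$$
Using this for $3\le i\le k$, we get
$$1\le t\Big(2-\frac{16}3e\Big)+\frac{e-s^3}{s(1-s)^2}.$$
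Multiply by $s(1-s)^2$. The coefficient of $e$ becomes $1-\frac{16}3s^2(1-s)>0$, so we may replace $e$ by $3/64$. This yields
$$P(s):=s-\tfrac{15}4s^2(1-s)\le\tfrac3{64}=0.046875 .$$

Since $s^3<3/64$, we have $s<0.361$. On $[0,0.361]$ the cubic $P$ first increases and then decreases. Both $P(1/16)$ and $P(0.361)$ exceed $0.048$. Therefore $s<1/16$.

Take $R=1-s$. By (2), $4r_i^3-v_i\ge3r_i^2(r_i-s)\ge0$ for every $i\le k$. The term $i=1$ alone is at least
$$3\Big(\frac7{15}\Big)^2\Big(\frac7{15}-\frac1{16}\Big)>\frac3{16}>3s\ge1-R^3 .$$
Lemma 2 completes the packing.

**From now on we assume $\bar t\le7/8$, that is, $\bar r\le7/15$.**

## 4. Boundary packing by rolling

### An overlap estimate

**Lemma 4.** *Let $0<\theta\le\omega\le\pi/2$ and $K=D(p,\omega)$.*

*(a) If $q\in\partial K$, then $\sigma\big(K\cap D(q,\theta)\big)\ge\frac7{18}\sin^2(\theta/2)$.*

*(b) If $q,q'\in\partial K$ and $\operatorname{dist}(q,q')\ge\theta$, then*
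$$\sigma\big(K\cap(D(q,\theta)\cup D(q',\theta))\big)\ge\tfrac59\sin^2(\theta/2).$$

*Proof.* Use polar coordinates $(\rho,\psi)$ about $q$, with $p$ in direction $\psi=0$. For $0<\rho<\theta$ put $\xi=\sin(\rho/2)/\sin(\theta/2)$. The uniform probability measure on $D(q,\theta)$ is $2\xi\,d\xi\,d\psi/(2\pi)$.

Let $z$ be any point at distance $\theta$ from $q$. By the spherical law of cosines, $D(z,\theta)$ meets the circle of radius $\rho$ about $q$ in an arc centered in the direction of $z$. Its half-angle $w=w(\rho)$ satisfies
$$\cos w=\tan\frac\rho2\,\cot\theta=\frac\xi2\cdot\frac{\cos\theta}{\cos(\rho/2)\cos(\theta/2)}\in\Big[0,\frac\xi2\Big].$$
Thus $\pi/3\le\arccos(\xi/2)\le w\le\pi/2$. When $z$ lies on the segment $qp$ we have $D(z,\theta)\subset K$. So $K$ contains all points $(\rho,\psi)$ with $|\psi|<w(\rho)$.

(a) The fraction of $D(q,\theta)$ lying in $K$ is at least
$$\frac1\pi\int_0^12\xi\arccos\frac\xi2\,d\xi=\frac23-\frac{\sqrt3}{2\pi}>0.39>\frac7{18}.$$

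(b) Each circle centered at $p$ meets $D(q,\theta)$ and $D(q',\theta)$ in arcs of equal length, centered in the directions of $q$ and $q'$. The length of their union does not increase when the angle between these directions decreases. By moving $q'$ toward $q$ along $\partial K$, we may therefore assume that $\operatorname{dist}(q,q')=\theta$.

The angle $\gamma$ at $q$ in the triangle $pqq'$ then satisfies
$$0\le\cos\gamma=\tan(\theta/2)\cot\omega\le\tan(\theta/2)\cot\theta\le\tfrac12 .$$
So $\pi/3\le\gamma\le\pi/2$. Orient $\psi$ so that $q'$ has direction $\gamma$. On the circle of radius $\rho$ about $q$, the cap $D(q',\theta)$ occupies the directions $(\gamma-w,\gamma+w)$. The directions $(-w,\gamma-w)$ lie in $K$ and outside $D(q',\theta)$.

Hence at least a fraction $\gamma/(2\pi)\ge1/6$ of $D(q,\theta)$ lies in $K\setminus D(q',\theta)$. Adding part (a) for $q'$ gives $\frac16+\frac7{18}=\frac59$. ∎

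### From balls to caps

Define
$$a=\arcsin\sqrt{t_1t_2},\qquad \bar\alpha=\arcsin\bar t,\qquad \alpha_i=\arcsin t_i\ \ (i\ge2),\qquad\alpha_1=2a-\alpha_2 .$$
For $i\ge 2$, $\alpha_i$ is the half-angle of the tangent cone from the origin to ball $i$ on the wall. The special definition of $\alpha_1$ allows ball 1 to contain the origin. We have
$$\alpha_1\ge\alpha_2\ge\dots\ge\alpha_n,\qquad \alpha_2\le a\le\bar\alpha<62^\circ .$$
In particular, $\alpha_i+\alpha_j\le2a<\pi$ for $i\ne j$.

We will use the identity
$$\sin^2\frac{\alpha+\alpha'}2=\sin\alpha\sin\alpha'+\sin^2\frac{\alpha-\alpha'}2.\tag{4}$$

**Lemma 5.** *If $i<j$ and $\operatorname{dist}(p_i,p_j)\ge\alpha_i+\alpha_j$, then balls $i$ and $j$, placed on the wall at $p_i$ and $p_j$, have disjoint interiors.*

*Proof.* For $i\ge2$ this follows from (1) and (4). For $i=1$, consider $H(x)=2\arcsin\sqrt{t_1x}-\arcsin x$ on $(0,t_2]$. Since $x\le t_1$,
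$$H'(x)=\frac{\sqrt{t_1/x}}{\sqrt{1-t_1x}}-\frac1{\sqrt{1-x^2}}\ge0 .$$
Thus $H(t_j)\le H(t_2)=\alpha_1$. This says $2\arcsin\sqrt{t_1t_j}\le\alpha_1+\alpha_j$, and (1) applies. ∎

### The construction

We place disjoint caps $D(p_i,\alpha_i)$ in order. Caps $i$ and $j$ *touch* if $\operatorname{dist}(p_i,p_j)=\alpha_i+\alpha_j$. Start with caps 1 and 2 touching. For $i\ge3$, the set of available centers is
$$G_i=S^2\setminus\bigcup_{j<i}D(p_j,\alpha_j+\alpha_i).$$
If $G_i$ is empty, stop. Otherwise choose $p_i\in G_i$ so that cap $i$ touches two earlier caps.

Such a choice exists. The set $G_i$ is closed, nonempty and not all of $S^2$. So it has a boundary point, which lies on a circle $\Gamma=\partial D(p_j,\alpha_j+\alpha_i)$ with $j<i$. By construction, cap $j$ touches some other placed cap $l$. The point of $\Gamma$ in the direction of $p_l$ is at distance $\alpha_l-\alpha_i$ from $p_l$, so it is not in $G_i$. Thus $\Gamma\cap G_i$ is a nonempty proper closed subset of $\Gamma$. Any of its boundary points in $\Gamma$ lies on a second such circle and can serve as $p_i$.

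The third cap can always be placed. Indeed, $r_3^3\le1/12$ gives $t_3<0.8$ and $\alpha_3<54^\circ$. Hence $\alpha_1+\alpha_2+\alpha_3<\pi$, and the first three caps fit along a great circle.

If all $n$ caps are placed, Lemma 5 finishes the proof. Otherwise $G_{k+1}=\emptyset$ for some $k$ with $3\le k<n$. Place balls $1,\dots,k$ on the wall at $p_1,\dots,p_k$, and put
$$s=r_{k+1},\qquad t=\tau(s),\qquad\beta=\arcsin t .$$
Let $\tilde r_1=\tilde r_2=\bar r$, and let $\tilde r_i=r_i$ for $i\ge3$. By Lemma 3,
$$s\le\tilde r_i\le\bar r\le\tfrac7{15}\quad(i\le k+1),\qquad\sum_{i\le k+1}\tilde r_i^3\le\tfrac14.\tag{5}$$

We claim that
$$\bar\alpha+\beta\le\pi/2,\quad\text{and hence}\quad t^2\le\tfrac12.\tag{6}$$
It suffices to show $\bar t^2+t^2\le1$. If $s\le1/4$, the sum is at most $\frac{49}{64}+\frac19<1$. If $s>1/4$, we use $r(1-r)^2\ge1/8$ on $[1/4,1/2]$, which says that $\tau(r)^2\le8r^3$ there. Since $k\ge3$, (5) gives $\bar r^3+s^3\le1/8$, and the claim follows.

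### The covering inequality

For $s\le r\le7/15$ define
$$g(r)=\sin^2\frac{\arcsin\tau(r)+\beta}2-\frac59t^2 .$$
Note that $g(r)\ge\frac49t^2>0$.

**Lemma 6.** *We have*
$$\sum_{i\le k}g(\tilde r_i)\ge1-\frac{13}{18}t^2.\tag{7}$$
*If $r_1\le7/15$, then (7) also holds with $r_i$ in place of $\tilde r_i$.*

*Proof.* Since $G_{k+1}$ is empty, the caps $K_i=D(p_i,\alpha_i+\beta)$, $i\le k$, cover $S^2$.

Suppose cap $i$ touches an earlier cap $j$. Let $q_j$ be the point of $\partial K_i$ on the segment $p_ip_j$. Then $\operatorname{dist}(q_j,p_j)=\alpha_j-\beta$, so $D(q_j,2\beta)\subset K_j$. If cap $i$ also touches another earlier cap $l$, then
$$\operatorname{dist}(q_j,q_l)\ge(\alpha_j+\alpha_l)-(\alpha_j-\beta)-(\alpha_l-\beta)=2\beta .$$

For $i\ge2$, apply Lemma 4 with $\theta=2\beta$ and $\omega=\alpha_i+\beta$. This is allowed by (6). It shows that $K_1$ covers area at least $\frac7{18}t^2$ of $K_2$. For $i\ge3$, it shows that the earlier $K_j$ cover area at least $\frac59t^2$ of $K_i$. Therefore
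$$1\le\sum_{i\le k}\sigma(K_i)-\frac7{18}t^2-(k-2)\frac59t^2=\sum_{i\le k}\Big(\sigma(K_i)-\frac59t^2\Big)+\frac{13}{18}t^2 .$$
For $i\ge2$ the summand on the right equals $g(r_i)$. If $r_1\le7/15$, then (4) gives $2a\le\arcsin t_1+\alpha_2$, that is, $\alpha_1\le\arcsin t_1$. The first summand is then at most $g(r_1)$, which proves the second assertion.

To prove (7), it remains to show that
$$\sigma(K_1)+\sigma(K_2)\le2\sin^2\frac{\bar\alpha+\beta}2=1-\cos(\bar\alpha+\beta).$$
With $b=a-\alpha_2\ge0$, the left side equals $1-\cos(a+\beta)\cos b$. Now
$$0\le \cos a\sin b\le\sin a-\sin(a-b)=\sqrt{t_1t_2}-t_2\le\frac{t_1-t_2}2 .$$
It follows that
$$\cos^2a\cos^2b\ge1-t_1t_2-\frac{(t_1-t_2)^2}4=\cos^2\bar\alpha .$$
Also $\sin a\cos b\le\sin\bar\alpha$. Expanding $\cos(a+\beta)$ now gives $\cos(a+\beta)\cos b\ge\cos(\bar\alpha+\beta)$, as required. ∎

## 5. Completing the proof

Write $T=\tau(r)$ and $\alpha=\arcsin T$. From (4) and $T-t=2\cos\frac{\alpha+\beta}2\sin\frac{\alpha-\beta}2$ we get
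$$g(r)=Tt-\frac59t^2+\kappa\,(T-t)^2,\qquad\kappa=\frac1{2+2\cos(\alpha+\beta)}.\tag{8}$$

### The construction stops only at a small ball

**Lemma 7.** *We have $s<1/6$.*

*Proof.* First we check that
$$\frac{\tau(r)^2}2\le\frac{96}{25}r^3+\frac1{450}\qquad\Big(\frac16\le r\le\frac7{15}\Big).\tag{9}$$
The derivative of the right side minus the left side has the sign of $\frac{288}{25}r(1-r)^3-1$. This is positive at $r=1/6$. Since $r(1-r)^3$ is unimodal, it changes sign at most once on the interval. So it suffices to check the endpoints. At $1/6$ equality holds. At $7/15$ the left side is $49/128<0.383$ and the right side exceeds $0.39$.

Suppose $s\ge1/6$, so that $t^2\ge1/25$. For $r=\tilde r_i$, (6) gives $\kappa\le1/2$, and (8) gives
$$g(\tilde r_i)\le\tfrac12\tau(\tilde r_i)^2-\tfrac1{18}t^2 .$$
Insert this into (7), and write $\frac{13}{18}t^2=\big(\frac12t^2-\frac1{18}t^2\big)+\frac5{18}t^2$. Using (9), then (5) and $k+1\ge4$, and finally (6), we obtain
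$$
\begin{aligned}
1&\le\sum_{i\le k+1}\Big(\frac{\tau(\tilde r_i)^2}2-\frac{t^2}{18}\Big)+\frac5{18}t^2\\
&\le\frac{96}{25}\sum_{i\le k+1}\tilde r_i^3-\frac{k+1}{18}\Big(t^2-\frac1{25}\Big)+\frac5{18}t^2\\
&\le\frac{24}{25}+\frac2{225}+\frac{t^2}{18}\ \le\ \frac{897}{900}.
\end{aligned}
$$
This is a contradiction. ∎

### The boundary balls pay for the shell

We now have $s<1/6$ and $t<1/5$. We will apply Lemma 2 with $R=1-3s$. Define
$$v(r)=(r-s)^2\Big(r+5s-\frac{12s^2}{1-r}\Big),\qquad c(r)=4r^3-v(r),\qquad\lambda=\frac{1-(1-3s)^3}{1-\frac{13}{18}t^2}.$$
By (3), it suffices to prove $\sum_{i\le k}c(r_i)\ge1-(1-3s)^3$.

**Lemma 8.**

1. *For $s\le r<2/3$, we have $c(r)\ge3.32\,\lambda r^3$.*
2. *For $1/4\le r\le7/15$, we have $g(r)\le3.32\,r^3$.*
3. *For $s\le r\le7/15$, we have $c(r)\ge\lambda g(r)$.*

*Proof of 1.* The quantity $\lambda$ increases with $s$. It is below $0.663$ at $s=1/10$ and below $0.902$ at $s=1/6$.

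Suppose $s\le1/10$. The maximum of $(1-y)^2(1+5y)$ on $[0,1]$ is $1.28$, attained at $y=1/5$. Hence $v(r)\le1.28\,r^3$, and $c(r)\ge2.72\,r^3\ge3.32\,\lambda r^3$.

Suppose $s>1/10$. Since $(r-s)^2(r+5s)=r^3+3s(r-s)(r-2s)-s^3$, we have
$$v(r)-r^3\le\frac{3s(r-s)}{1-r}\Big[(r-2s)(1-r)-4s(r-s)\Big].$$
The bracket equals
$$r(1-2s-r)-2s(1-2s)\le\tfrac14(1-2s)(1-10s)<0 .$$
Hence $c(r)\ge3r^3$. This suffices because $3.32\cdot0.902<3$.

*Proof of 2.* Since $T\le7/8$ and $t<1/5$,
$$\cos(\alpha+\beta)\ge\frac{\sqrt{360}-7}{40}>\frac27 .$$
So $\kappa\le7/18$. With $y=t/T$, (8) gives
$$\frac{g(r)}{T^2}\le Q(y):=\frac7{18}+\frac29y-\frac16y^2 .$$
The quadratic $Q$ increases up to $y=2/3$, where it has its maximum $25/54$. Since $r^3/T^2=r(1-r)^2$, we need $Q(y)\le3.32\,r(1-r)^2$. The function $r(1-r)^2$ is unimodal, so its minimum on an interval is at an endpoint.

- If $1/4\le r\le0.42$, then $r(1-r)^2>0.14$, and $Q(y)\le 25/54<0.463<3.32\cdot0.14$.
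- If $0.42\le r\le7/15$, then $r(1-r)^2>0.1327$ and $y<0.28$. So $Q(y)\le Q(0.28)<0.44<3.32\cdot0.1327$.

*Proof of 3.* For $r\ge1/4$, combine parts 1 and 2. Now let $s\le r\le1/4$. We have
$$1-(1-3s)^3=9s(1-s)^2(1-t+t^2),$$
and $1-t+t^2\le1-\frac{13}{18}t^2$ because $t<1/5$. Therefore $\lambda\le9s(1-s)^2=9s^3/t^2$.

Since $t\le T\le1/3$, we have $\cos(\alpha+\beta)\ge7/9$, so $\kappa\le9/32$. Put $z=r/s-1\ge0$ and $u=T/t-1$. Then $u=z/(1-r)\le4z/3$, and (8) gives
$$\frac{9g(r)}{t^2}=4+9u+9\kappa u^2\le4+12z+\frac92z^2 .$$
On the other hand,
$$\frac{c(r)}{s^3}\ge4(1+z)^3-z^2(z+6)=4+12z+6z^2+3z^3 .$$
Hence $c(r)\ge9s^3g(r)/t^2\ge\lambda g(r)$. ∎

**End of the proof of Theorem 1.** If $r_1\le7/15$, part 3 of Lemma 8 gives
$$\sum_{i\le k}c(r_i)\ge\lambda\sum_{i\le k}g(r_i).$$

If $r_1>7/15$, then $\bar t>7/16$, so $\bar r>1/4$. Lemma 3 and parts 1 and 2 of Lemma 8 give
$$c(r_1)+c(r_2)\ge3.32\,\lambda\,(r_1^3+r_2^3)\ge3.32\,\lambda\cdot2\bar r^3\ge2\lambda g(\bar r).$$
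Using part 3 for the other balls, we get $\sum_{i\le k}c(r_i)\ge\lambda\sum_{i\le k}g(\tilde r_i)$.

In both cases Lemma 6 yields
$$\sum_{i\le k}c(r_i)\ge\lambda\Big(1-\frac{13}{18}t^2\Big)=1-(1-3s)^3 .$$
Lemma 2 with $R=1-3s$ now packs all the remaining balls. ∎

## 6. Higher dimensions

We now know that $\delta_d=2^{1-d}$ for $d=1,2,3$, just as for cubes. For balls, however, this formula does not hold in all dimensions.

**Proposition 9.** *For every $d\ge6$, we have $\delta_d\le3(2\sqrt3-3)^d<2^{1-d}$.*

*Proof.* Suppose three balls of radius $r$, with centers $x_1,x_2,x_3$, are packed in the unit ball. Then
$$12r^2\le\sum_{i<j}|x_i-x_j|^2\le3\sum_i|x_i|^2\le9(1-r)^2 .$$
So $r\le2\sqrt3-3$, which proves the first inequality. The second is equivalent to $(4\sqrt3-6)^d<2/3$. It holds because $4\sqrt3-6<0.93$ and $0.93^6<0.65$. ∎

Thus $d=4$ and $d=5$ are the only dimensions in which the equality $\delta_d=2^{1-d}$ remains undecided.
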